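\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ta}{\mathsf a}
\newcommand{\tb}{\mathsf b}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\rKh}{\widetilde{\mathrm{Kh}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\zz}{zz}

\title{Khovanov Homology of Montesinos Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the reduced integral Khovanov homology of all Montesinos knots, which include the pretzel knots with any number of columns. Complexes of rational tangles are written in terms of complexes of 2-torus braids, so that gluing becomes a twisted tensor product. A monoidal functor to bimodules over $\Z[s]$ then removes a full twist from all of the tangles at once, which gives a recursion modelled on the Euclidean algorithm. It follows that reduced Khovanov homology is torsion-free for Montesinos knots and has only $\Z/2\Z$ torsion for Montesinos links. For Montesinos knots with odd denominators, we also prove that unreduced Khovanov homology has only $\Z/2\Z$ torsion.
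\end{abstract}

\tableofcontents

\section{Introduction}

The Khovanov homology \cite{Kho} of a given small link is quickly found on a computer \cite{BN2}. To treat an infinite family, one needs a description of tangle complexes which remains usable after gluing. Kelom\"aki \cite{Kel} found such descriptions for 2- and 3-torus braids with discrete Morse theory. For links with one twist region of each kind, he deduced that finitely many cases determine all of the homology groups.

His argument separates the two regions by their gradings. This cannot be done when a diagram has many twist regions on two strands, since all of them move homology along the same diagonal. The basic examples are pretzel links and, more generally, the \emph{Montesinos links} $M(\alpha_1,\dots,\alpha_n)$, which are the numerator closures of sums of rational tangles with slopes $\alpha_i\in\mathbb Q$. The pretzel link $P(a_1,\dots,a_n)$ is $M(1/a_1,\dots,1/a_n)$. If a Montesinos link is a knot, then at most one $\alpha_i$ has an even denominator.

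\begin{theorem}\label{main}
Let $L=M(\alpha_1,\dots,\alpha_n)$, with any base point.
\begin{enumerate}
\item If at most one denominator is even, in particular if $L$ is a knot, then the reduced Khovanov homology $\rKh(L;\Z)$ is free. Its Poincar\'e polynomial is given, up to an overall shift, by the recursion of Theorem \ref{algorithm}.
\item In general, $\rKh(L;\Z)$ has only $\Z/2\Z$ torsion.
\item If $L$ is a knot and all denominators are odd, then the unreduced Khovanov homology $\mathrm{Kh}(L;\Z)$ has only $\Z/2\Z$ torsion.
\end{enumerate}
\end{theorem}

The application in \cite{Kel} concerns the question of which links have only $\Z/2\Z$ torsion. Shumakovitch \cite{Shu} proved that thin links do. Przytycki and Sazdanovi\'c \cite{PS} conjectured the same for closed 3-braids. After the partial results of \cite{CLSS,Kel}, this was proved by Sch\"utz \cite{Sch}, and Kelom\"aki and Sch\"utz \cite{KS} then computed the homology of closed 3-braids in polynomial time. Odd torsion occurs already for closed 4-braids \cite{MPSWY}, and large torsion is constructed in \cite{MS}.

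Montesinos links have unbounded braid index and need not be thin, so these results do not cover them. The closest earlier work is Manion's computation for pretzel links with three columns \cite{Man}. We know of no earlier computation for general pretzel links with four or more columns.

The proof has three steps.
\begin{enumerate}
\item Sections \ref{prelim} and \ref{rational} encode a sum of rational tangles as a tensor product of small abelian groups with three operators. The description of a single rational tangle is a repackaging of the zigzag complexes of Thompson \cite{Tho}, see also \cite{ILM,KWZ}.
\item Section \ref{bimodules} analyses these tensor products with a monoidal functor.
\item Section \ref{composing} shows that the torsion either can be read off at once, or agrees with the torsion of the link in which every slope $\beta\in(-\frac12,\frac12)$ is replaced by $\beta/(1-2|\beta|)$.
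\end{enumerate}

The theorem leaves one case open. For Montesinos knots with an even denominator, and for links, we do not determine the torsion of the \emph{unreduced} homology.

\section{Preliminaries}\label{prelim}

\subsection{Khovanov complexes of four-ended tangles}

We use Bar-Natan's dotted cobordisms \cite{BN1} for the Frobenius algebra $\Z[H][X]/(X^2-HX)$, in which $\Delta(1)=X\otimes1+1\otimes X-H$. Khovanov homology is obtained by setting $H=0$. Overall grading shifts of complexes are ignored.

Let $\ta$ be the tangle with two horizontal arcs, $\tb$ the tangle with two vertical arcs, and $S$ the saddle between them. Let $x_1,x_2,x_3$ be the dots at the northwest, southwest and northeast ends, and put
\[
v=x_1-x_2,\qquad u=x_1-x_3,\qquad w=S^2,\qquad p=x_1+x_2-H .
\]
These maps have quantum degree $-2$. On $\ta$ we have $u=0$ and $p=w$. On $\tb$ we have $v=0$ and $p=u+w$. Moreover $vp=0$, and both $u$ and $v$ annihilate $S$.

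The horizontal sum of tangles is written $+$. The crossings are $\sigma=(\tb\xrightarrow{S}\ta)$ and $\sigma^{-1}=(\ta\xrightarrow{S}\tb)$, with $\ta$ in degree $0$. For $j\geq0$, the horizontal 2-torus braid $\sigma^j$ has the well-known minimal complex
\[
T_j=(\tb\to\cdots\xrightarrow{u}\tb\xrightarrow{w}\tb\xrightarrow{u}\tb\xrightarrow{S}\ta)
\]
with $j$ copies of $\tb$. The complex $T_{-j}$ is obtained by reversing the arrows. The rational tangle of slope $\alpha$ is $Q(\alpha)$, with $Q(1)=\sigma$. Adding a horizontal crossing increases $\alpha$ by one, and adding a vertical crossing increases $1/\alpha$ by one.

\subsection{Patterns}

A \emph{pattern} is a finitely generated free abelian group $V$, graded by a degree $h$ and a weight $\wt$, with three operators $A,D,E$ which raise $h$ by one. The operators $A$ and $E$ preserve the weight, $D$ lowers it by one, and
\[
\theta^2=0,\qquad E^2=0,\qquad\text{where }\theta=A+D .
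\]
Thus $A^2=D^2=AD+DA=0$. We write $V_j$ for the part of weight $j$. A pattern defines the complex
\[
\langle V\rangle=\bigoplus_j V_j\otimes T_j,\qquad d=d_T+pE+v\theta ,
\]
with Koszul signs. Here $v\theta$ acts only between the objects $\ta$, and an element of degree $h$ carries the quantum shift $2h$. We call $V$ a \emph{model} of a tangle if $\langle V\rangle$ is homotopy equivalent to its Khovanov complex.

\begin{lemma}\label{replace}
The homotopy type of $\langle V\rangle$ does not change if each $T_j$ is replaced by the cube complex of a word in $\sigma^{\pm1}$ with exponent sum $j$.
\end{lemma}
\begin{proof}
The cube contains exactly one $\ta$, and its other vertices deloop to copies of $\tb$. A homotopy equivalence $f$ from the cube to $T_j$ has component $\pm1$ between the objects $\ta$, and we normalize it to be $1$. Its other components have $\tb$ as source or target, so they are killed by $v$. Hence $1\otimes f$ commutes with $v\theta$, and it commutes with $pE$ since $p$ is central. It is an equivalence on the quotients of the finite filtration by $h$, so it is an equivalence.
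\end{proof}

Put $\varepsilon=(-1)^h$ and $\kappa=(-1)^{h+\wt}$. The \emph{tensor product} of two patterns has the operators
\begin{equation}\label{tensor}
\theta\otimes1+\varepsilon\otimes\theta,\qquad E\otimes1+\kappa\otimes E .
\end{equation}
The dependence of the second sign on the weight is essential in what follows.

\begin{proposition}\label{sum}
For any patterns, $\langle V\rangle+\langle V'\rangle\simeq\langle V\otimes V'\rangle$.
\end{proposition}
\begin{proof}
Use cube complexes. The left side is $\bigoplus V_j\otimes V'_k\otimes\sigma^j\sigma^k$ with differential
\[
d_{\mathrm{cube}}+pE+p'E'+v(\theta+\theta'),
\]
where Koszul signs are understood and $p'$ is the map $p$ at the left side of the second tangle. The last term acts only on the vertex $\ta$, since both copies of $v$ vanish elsewhere.

At a single crossing, the copies of $p$ on its two sides add up to $2S^2$ on both resolutions. This sum is null-homotopic by twice the reverse saddle, which is the usual dot-sliding homotopy, cf.\ \cite{BS}. Hence $p'-(-1)^jp=[d_{\mathrm{cube}},\eta]$ on the summands with $V_j$, where $\eta$ is an integer combination of reverse saddles.

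The map $\eta$ commutes with dots and is annihilated by $v$, and $E'^2=0$. Conjugating by $1\pm\eta E'$ therefore replaces $p'E'$ with $(-1)^jpE'$ and changes no other term. Now apply Lemma \ref{replace}.
\end{proof}

\section{Complexes of rational tangles}\label{rational}

A pattern is a \emph{string} if it has a homogeneous basis which forms a path. The edges of the path are the nonzero matrix elements, they equal $\pm1$, and they belong alternately to $\theta$ and to $E$. Changing the signs of edges gives an isomorphic string. The dual $V^*$ has negated gradings and transposed operators, and it models the mirror image of the tangle modelled by $V$.

Let $V$ be a string with non-negative weights. Reversing the arrows of $T_j$ gives a homotopy, whose components are identities between copies of $\tb$ and the saddle $\ta\to\tb$. It shows that $p$ is homotopic to the map which acts only on the first object of $T_j$, by $u$ for odd $j$ and by $w$ for even $j$. Conjugating as in Proposition \ref{sum}, we see that $\langle V\rangle$ is isomorphic to a \emph{zigzag} $\zz(V)$. This is a path made of one copy of $T_{\wt(x)}$ for each basis element $x$. The $\theta$-edges join the objects $\ta$ by $v$, and the $E$-edges join the first objects by $u$ or $w$.

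Let $\iota$ be the operation on complexes which reflects in the diagonal through the northwest end and reverses all arrows. It exchanges $\ta\leftrightarrow\tb$ and $u\leftrightarrow v$, fixes $\sigma$, and exchanges horizontal and vertical crossings. Call a zigzag \emph{standard} if both it and its image under $\iota$ have the form $\zz(V)$.

\begin{lemma}\label{strings}
For $\alpha>0$ the complex of $Q(\alpha)$ is equivalent to a standard zigzag. Consequently, for every $\alpha\in\mathbb Q$, the tangle $Q(\alpha)$ has a string model. Its weights lie in $\{\lfloor\alpha\rfloor,\lceil\alpha\rceil\}$ and its rank is the denominator of $\alpha$.
\end{lemma}
\begin{proof}
The zigzag $\sigma$ is standard. By Proposition \ref{sum}, a horizontal crossing turns $\zz(V)$ into $\zz(V[1])$, where $V[1]$ has all weights raised by one.

In $\zz(V[1])$ every $\ta$ receives an arrow $S$. After applying $\iota$, every $\tb$ thus emits an arrow $S$, and copies of $\tb$ are joined only by $u$. The result is $\zz(V'')$ for a string $V''$ with weights $0$ and $1$. The operator $\theta$ of $V''$ does not raise the weight, because the arrow $u$ next to $S$ in $T_j$ points towards $S$. So $\zz(V[1])$ is standard.

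Vertical crossings are treated by symmetry, and every positive slope is obtained from $\sigma$ by adding crossings of the two kinds. The claims about weights and ranks follow along the same induction. For $\alpha=0$ take $\Z$, and for $\alpha<0$ take the dual.
\end{proof}

\subsection{Adding a full twist to rational tangles}

For $|\beta|<\frac12$ put $\beta'=\beta/(1-2|\beta|)$. Then $Q(\beta)$ is obtained from $Q(\beta')$ by adding a vertical full twist. The denominator of $\beta'$ has the same parity as that of $\beta$, and it is smaller unless $\beta=0$.

\begin{proposition}\label{twist}
Let $0<\beta<\frac12$ and let $(V',\theta',E')$ be the model of $Q(\beta')$ from Lemma \ref{strings}. Then $Q(\beta)$ has the following string model $V(\beta)$. For each basis element $x\in V'$ of weight $k$ there are elements $y^x_1,\dots,y^x_k$ of weight $1$ and $z^x_1,\dots,z^x_{k+1}=x$ of weight $0$. The edges are:
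\begin{itemize}
\item $Dy^x_i=z^x_i$ for $i\leq k$;
\item $Ez^x_i=z^x_{i+1}$ if $k-i$ is even, and $Ey^x_i=y^x_{i+1}$ if $k-i$ is odd, for $i\leq k$;
\item whenever $E'x=\bar x$, an edge $Ez_1^x=z_1^{\bar x}$ if $k$ is even, and $Ey_1^x=y_1^{\bar x}$ if $k$ is odd;
\item $A=\theta'$ on the elements $x$.
\end{itemize}
\end{proposition}
\begin{proof}
Apply $\iota$ to $\zz(V')$, raise all weights by two, and apply $\iota$ again. Every $\tb$ is replaced by $\tb\xrightarrow{S}\ta\xrightarrow{v}\ta$. An arrow $u$ at the old $\tb$ stays at $\tb$. An arrow $S$ or $w$ at the old $\tb$ becomes an arrow $w$ at the last new $\ta$. Arrows between old copies of $\ta$ do not change.

Thus every old $\tb$ becomes a pair $y\xrightarrow{D}z$. Numbering these pairs along each $T_k$ from its first object gives the stated description.
\end{proof}

We also put $V(0)=\Z$ and $V(-\beta)=V(\beta)^*$, and we let $V(\frac12)$ be the string $y\xrightarrow{D}z$ with $\wt(z)=0$. For $|\beta|<\frac12$, the homology $H(V(\beta),D)$ lies in weight $0$ and is identified with a model $V'$ of $Q(\beta')$, on which $A$ induces $\theta'$.

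\section{Bimodules of patterns}\label{bimodules}

Put $\Omega=DE+ED$. This operator commutes with $D$ and $E$ and anticommutes with $\kappa$. For a pattern with $\Omega^2=0$, which holds whenever only two consecutive weights occur, define
\[
\K(V)=V[s],\qquad d=\Omega+s\kappa D,\qquad \lambda=s\kappa+2E .
\]
The variable $s$ has $h=1$ and weight $0$. The differential $d$ lowers the weight by one and raises $h$ by two. As $\kappa$ commutes with $D$ and anticommutes with $E$, we get
\[
d^2=0,\qquad \lambda^2=s^2,\qquad \lambda d-d\lambda=2s\kappa\Omega-2s\kappa(ED+DE)=0 .
\]
So $\K(V)$ is a complex of $\Z[s]$-bimodules, with $s$ acting on the right and $\lambda$ on the left. It is free on each side. The construction is a twisted form of the Bernstein--Gelfand--Gelfand complex \cite{BGG} for the operators $D$ and $\Omega$.

\begin{lemma}\label{monoidal}
If $\Omega^2=0$ on $X$ and on $Y$, then $\Omega^2=0$ on $X\otimes Y$, and $\K(X\otimes Y)=\K(X)\otimes_{\Z[s]}\K(Y)$ as complexes of bimodules.
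\end{lemma}
\begin{proof}
By \eqref{tensor}, the operator $\Omega$ on $X\otimes Y$ is $\Omega\otimes1+2\kappa D\otimes E+(-1)^{\wt}\otimes\Omega$. Therefore
\[
d=\Omega\otimes1+\kappa D\otimes\lambda+(-1)^{\wt}\otimes d,\qquad
\lambda=\kappa\otimes\lambda+2E\otimes1 .
\]
These are the differential and the left action of the tensor product over $\Z[s]$. Setting $s=0$ in $d^2=0$ gives $\Omega^2=0$.
\end{proof}

Suppose that $N=H(V,D)$ is free and lies in weight $0$. The complex $\K(V)[s^{-1}]$ has subcomplexes
\[
\K^{\leq i}=(\ker D)s^i\oplus\bigoplus_{l<i}Vs^l .
\]
This filtration is finite in each degree $h$, and its successive quotients have homology $Ns^i$. So the homologies of $\K^{\leq0}$ and of $\K(V)[s^{-1}]$ lie in weight $0$, and the first embeds in the second. The coefficient of $s^0$ gives a surjective \emph{leading term} map $H(\K^{\leq0})\to N$ with kernel $H(\K^{\leq0})s^{-1}$.

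Since $\K(V)\cap\K^{\leq0}=\ker D$, there is an exact sequence of complexes
\begin{equation}\label{MV}
0\to(\ker D,\Omega)\to\K(V)\oplus\K^{\leq0}\to\K(V)[s^{-1}]\to0 .
\end{equation}

\begin{definition}\label{reduces}
Let $(V',\theta',E')$ be a pattern whose underlying $h$-graded group is $N$, such that $A$ induces $\theta'$. The pattern $V$ \emph{reduces to} $V'$ if there is a degree-preserving linear map $x\mapsto\hat x$ from $V'$ to $H(\K^{\leq0})$ such that:
\begin{enumerate}
\item the leading term of $\hat x$ is $x$;
\item $H(\K(V))$ is a free right $\Z[s]$-module with basis $\hat xs^{-\wt(x)}$, where $x$ runs through a homogeneous basis of $V'$;
\item $\lambda\hat x=(-1)^{h(x)}\hat xs+2\widehat{E'x}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{product}
If $X$ and $Y$ reduce to $X'$ and $Y'$, then $X\otimes Y$ reduces to $X'\otimes Y'$.
\end{lemma}
\begin{proof}
By the K\"unneth formula, $H(X\otimes Y,D)=X'\otimes Y'$ with the correct operator $\theta'$, and $H(\K(X\otimes Y))=H(\K(X))\otimes_{\Z[s]}H(\K(Y))$. For $x\in X'$ of weight $k$ and $y\in Y'$ of weight $l$, define
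\[
\widehat{x\otimes y}=
\begin{cases}
\hat x\otimes\hat y,& k\text{ even},\\
(-1)^{h(y)}\,\hat x\otimes\lambda\hat ys^{-1}=\hat x\otimes\hat y+2(-1)^{h(y)}\hat x\otimes\widehat{E'y}s^{-1},& k\text{ odd}.
\end{cases}
\]
Since $\lambda^{-1}=\kappa s^{-1}+2Es^{-2}$ lowers the degree in $s$, this element has leading term $x\otimes y$. Since $\lambda^2=s^2$, we have
\[
\hat xs^{-k}\otimes\hat ys^{-l}=\hat x\otimes\lambda^{-k}\hat ys^{-l}=\pm\widehat{x\otimes y}\,s^{-k-l},
\]
which gives Condition 2.

For even $k$, Condition 3 follows from $\lambda(\hat x\otimes\hat y)=(-1)^{h(x)}\hat x\otimes\lambda\hat y+2\widehat{E'x}\otimes\hat y$. For odd $k$,
\begin{align*}
\lambda\,\widehat{x\otimes y}&=(-1)^{h(x)+h(y)}\hat x\otimes\hat ys+2\,\widehat{E'x\otimes y}\\
&=(-1)^{h(x)+h(y)}\widehat{x\otimes y}\,s-2(-1)^{h(x)}\widehat{x\otimes E'y}+2\,\widehat{E'x\otimes y}.
\end{align*}
In both cases the sign in front of $x\otimes E'y$ is $(-1)^{h(x)+k}$, as \eqref{tensor} requires.
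\end{proof}

\begin{lemma}\label{column}
For $|\beta|<\frac12$, the pattern $V(\beta)$ reduces to a string model of $Q(\beta')$.
\end{lemma}
\begin{proof}
The complex $\K(V(\beta))$ splits according to the components of $V'$ under $E'$. We treat a component $E'x=\bar x$ of weight $\pm k$. An isolated basis element is treated in the same way as $\bar x$. The case $k=0$ is immediate, so let $k\geq1$. Signs of edges may be changed, so in Condition 3 it suffices to obtain $\pm2\hat{\bar x}$.

Let $\beta>0$. By Proposition \ref{twist}, $\Omega y_i=z_{i+1}$ in both halves of the component, except that $\Omega y_1^x=z_2^x+z_1^{\bar x}$. Hence $d$ is injective, and its cokernel is free on $z_1^x$ and $z_1^{\bar x}$. In the cokernel,
\[
\bar x=\pm z_1^{\bar x}s^k,\qquad x=\pm z_1^xs^k\pm z_1^{\bar x}s^{k-1}.
\]
We take $\hat x=\pm z_1^xs^k$ and $\hat{\bar x}=\pm z_1^{\bar x}s^k$ with these signs, which gives Conditions 1 and 2. If $k$ is even, then $Ez_1^x=z_1^{\bar x}$. If $k$ is odd, then $Ez_1^x=z_2^x$, which equals $-\kappa z_1^xs-z_1^{\bar x}$ in the cokernel. As $h(z_1^x)=h(x)-k$, both cases give
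\[
\lambda z_1^x=(-1)^{h(x)}z_1^xs\pm2z_1^{\bar x}.
\]
The same computation gives $\lambda z_1^{\bar x}=(-1)^{h(\bar x)}z_1^{\bar x}s$.

Let $\beta<0$, and use the same letters for the dual basis. Now $Dz_i=y_i$ for $i\leq k$ and $\Omega z_{i+1}=y_i$, and in addition $\Omega z_1^x=y_1^{\bar x}$. Hence $d$ is surjective, and its kernel has a basis of the form
\[
g_{\bar x}=\sum_{i=1}^{k+1}\pm z_i^{\bar x}s^{i-1},\qquad
g_x=\sum_{i=1}^{k+1}\pm z_i^xs^{i-1}+\sum_{i=2}^{k+1}\pm z_i^{\bar x}s^{i-2}.
\]
We take $\hat x=\pm g_xs^{-k}$ and $\hat{\bar x}=\pm g_{\bar x}s^{-k}$. Leading terms show that $\lambda g_{\bar x}=(-1)^{h(\bar x)}g_{\bar x}s$ and $\lambda g_x=(-1)^{h(x)}g_xs+mg_{\bar x}$ for an integer $m$. Exactly one of $z_1^x$ and $z_2^{\bar x}$ is sent to $z_1^{\bar x}$ by $E$, depending on the parity of $k$. Comparing the coefficients of $z_1^{\bar x}s^0$ gives $m=\pm2$.
\end{proof}

\begin{proposition}\label{omega}
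Let $V=V(\beta_1)\otimes\dots\otimes V(\beta_n)$ with $\beta_i\in(-\frac12,\frac12]$, and let $\mathcal H_j$ be the homology of $(\ker D,\Omega)$ in weight $j$.
\begin{enumerate}
\item If no $\beta_i$ equals $\frac12$, then $V$ reduces to a model $V'$ of $Q(\beta'_1)+\dots+Q(\beta'_n)$. The only nonzero groups $\mathcal H_j$ are
\[
\mathcal H_0=\bigoplus_{0\leq i\leq k}V'_k\,s^{-i},\qquad \mathcal H_{-1}\cong\bigoplus_{0<i<-k}V'_k\,s^{i},
\]
where the second isomorphism shifts $h$ by two.
\item If exactly one $\beta_i$ equals $\frac12$, then $\mathcal H$ is free and lies in weight $0$. It has a generator of degree $h(z)+h(x)-\wt(x)$ for each basis element $x$ of the tensor product of the reductions of the other factors.
\item If several $\beta_i$ equal $\frac12$, then $\mathcal H$ has only $\Z/2\Z$ torsion.
\end{enumerate}
\end{proposition}
\begin{proof}
In the first case, apply Lemmas \ref{product} and \ref{column}. The group $H(\K(V))$ is spanned by the elements $\hat xs^i$ with $i\geq-\wt(x)$, and $H(\K^{\leq0})$ by those with $i\leq0$. The claim follows from \eqref{MV}.

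In the other cases $N=0$, so \eqref{MV} gives $\mathcal H=H(\K(V))$. Write
\[
V=X_0\otimes V(\tfrac12)\otimes X_1\otimes\dots\otimes V(\tfrac12)\otimes X_m,
\]
where each $X_i$ reduces to a tensor product of strings $X'_i$. The complex $\K(V(\frac12))$ is quasi-isomorphic to the bimodule $\Z$, on which $s=\lambda=0$. Tensoring with it on the right therefore takes the derived quotient by $s$. The first quotient $H(\K(X_0))/s$ is a free abelian group with basis $\hat xs^{-\wt(x)}$.

By Condition 3 of Definition \ref{reduces}, $\lambda$ is injective on $H(\K(X_i))$. Its cokernel is a free abelian group with basis $\hat xs^{-\wt(x)}$, and $s$ acts on the cokernel by $\pm2E'$. Working from left to right, we find that $\K(V)$ is quasi-isomorphic to the tensor product over $\Z$ of
\begin{itemize}
\item the two free groups coming from $X_0$ and $X_m$;
\item the cones of $2E'\colon X'_i\to X'_i$ for $0<i<m$.
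\end{itemize}
The operator $E'$ has free homology by the K\"unneth formula. So each cone is a direct sum of complexes $\Z$ and $\Z\xrightarrow{2}\Z$, and both claims follow.
\end{proof}

\section{Composing tangles and Khovanov homology}\label{composing}

Write $\alpha_i=e_i+\beta_i$ with $e_i\in\Z$ and $\beta_i\in(-\frac12,\frac12]$, and put $c=-\sum e_i$. By Proposition \ref{sum}, the sum of the tangles $Q(\alpha_i)$ is modelled by $V=\bigotimes V(\beta_i)$ with all weights lowered by $c$. Moving the weight shifts past the other factors only changes the signs of edges in strings.

We place the base point at the northwest end. This loses no generality. Every component passes through a gap between two tangles, the tangles may be permuted cyclically, and the diagram may be turned over about the horizontal axis.

\subsection{Closing the tangle}

Let $\C$ be the reduced complex of the closure over $\Z[H]$, so that $x_1=0$. The closure of $\ta$ gives the ring $R=\Z[v,p]/(vp)$, in which $H=-v-p$. The closure of $\tb$ gives $\Z[p]=R/(v)$. The map $u$ becomes $0$ and $w$ becomes $p$. The saddle $\tb\to\ta$ becomes multiplication by $p$, and the saddle $\ta\to\tb$ becomes the quotient map.

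Since $u$ vanishes, $\C=\C^{\mathrm{ess}}\oplus\C^{\mathrm{rest}}$. The first summand consists of the object $\ta$ and the adjacent object $\tb$ in every $T_j$. The second consists of the other copies of $\tb$.

\begin{proposition}\label{window}
Let $V$, with weights lowered by $c$, be any model of the tangle. The reduced Khovanov complex of the closure is homotopy equivalent to the direct sum of $\C^{\mathrm{rest}}/H$, which is free with zero differential, and the complex
\[
\mu_c\colon V_{\geq c}\to V_{\leq c},
\]
where $\mu_c$ is $E-\theta$ followed by the projection. In particular, the torsion of the reduced Khovanov homology is that of $\coker\mu_c$.
\end{proposition}
\begin{proof}
Modulo $H$, the ring $R$ becomes $\Z[x]/(x^2)$ with $p=x=-v$, and $p$ vanishes on $\tb$. For $j>c$, the adjacent copy of $\tb$ cancels $V_j\otimes x$. For $j<c$, it cancels $V_j\otimes1$. No other nonzero arrow meets these copies of $\tb$, so Gaussian elimination creates no new terms. What remains is $x(E-\theta)\colon V_{\geq c}\otimes1\to V_{\leq c}\otimes x$.
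\end{proof}

The generators coming from $V_{\geq c}$ lie on one diagonal $q/2-h=\mathrm{const}$, and those coming from $V_{\leq c}$ lie on the next lower one. An element of $V_j$ of degree $h$ also contributes $|j-c|-1$ generators to $\C^{\mathrm{rest}}$ when $j\neq c$. For $j>c$ they lie on the upper diagonal in degrees $h-2,\dots,h-(j-c)$. For $j<c$ they lie on the lower diagonal in degrees $h+2,\dots,h+(c-j)$.

\subsection{Algorithmic reduction of full twists}

Return to $V=\bigotimes V(\beta_i)$ and put $Z_c=V_c\cap\ker D\cap\ker\Omega$. We write $[b]\in N$ for the class of $b\in\ker D$.

\begin{lemma}\label{jets}
Suppose that $V$ reduces to $V'$. Let $b\in Z_0$ represent $\sum_{i\geq0}\hat x_is^{-i}\in\mathcal H_0$, where $x_i\in V'_{\geq i}$ is homogeneous in $h$. Then
\[
[b]=x_0,\qquad [Ab]=\theta'x_0,\qquad [Eb]=E'x_0\pm x_1 .
\]
\end{lemma}
\begin{proof}
Only the last formula needs a proof. The element $Eb$ lies in $Z_0$, and $2Eb=\lambda b-(-1)^{h(b)}bs$. If $b$ represents $\hat xs^{-i}$, then $h(b)=h(x)-i$, so $2Eb$ represents
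\[
(-1)^{h(x)}\bigl(1-(-1)^i\bigr)\hat xs^{1-i}+2\widehat{E'x}\,s^{-i}.
\]
The group $\mathcal H_0$ is free, so we may divide by two and take the leading term.
\end{proof}

\begin{proposition}\label{recursion}
If $c=0$ and no $\beta_i$ equals $\frac12$, then $\coker\mu_c$ has the same torsion as the cokernel of the map $\mu_0$ for $V'$. Otherwise it has the same torsion as $\mathcal H_{c-1}$.
\end{proposition}
\begin{proof}
The nonzero components of $\mu_c$ are $-D$ on $V_{c+1}$ and on $V_c$, and $E-A$ on $V_c$. Since $N$ is free, the image of $D$ is a direct summand of $V$. Cancelling it leaves a free group and the cokernel of
\[
\delta=E-A\colon(\ker D)_c\to V_c/DV_{c+1}.
\]
The target is an extension $0\to N_c\to V_c/DV_{c+1}\xrightarrow{D}(\im D)_{c-1}\to0$, and $D\delta=\Omega$ on $\ker D$. This gives an exact sequence
\begin{equation}\label{four}
Z_c\xrightarrow{\ \delta\ }N_c\to\coker\delta\to(\im D)_{c-1}/\Omega(\ker D)_c\to0 .
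\end{equation}
The last group has the same torsion as $\mathcal H_{c-1}$. This proves the claim when $N_c=0$.

Otherwise $c=0$ and $V$ reduces to $V'$, and the last group is free by Proposition \ref{omega}. By Lemma \ref{jets},
\begin{equation}\label{image}
\delta(Z_0)=V'_{\geq1}+(E'-\theta')V'_{\geq0}.
\end{equation}
The quotient of $N_0=V'$ by this subgroup is the cokernel of $\mu_0$ for $V'$.
\end{proof}

\begin{proof}[Proof of the torsion statements in Parts 1 and 2 of Theorem \ref{main}]
We use induction on the sum of the denominators. If all $\beta_i$ vanish, then $V=\Z$ and $\mu_c=0$. If $c\neq0$ or some $\beta_i$ equals $\frac12$, the claims follow from Propositions \ref{omega}, \ref{window} and \ref{recursion}.

In the remaining case, the same propositions show that $\rKh(L;\Z)$ has the same torsion as $\rKh(M(\beta'_1,\dots,\beta'_n);\Z)$. This link has a smaller sum of denominators and the same number of even ones.
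\end{proof}

To state the result in its detailed form, define $\chi(\alpha)=\sum_k\chi_k(\alpha)y^k$, with $\chi_k(\alpha)\in\Z[t^{\pm1}]$, by
\[
\chi(0)=1,\qquad \chi(\tfrac12)=1+t^{-1}y,\qquad \chi(\alpha+1)=y\chi(\alpha),
\]
and, for $0<\pm\beta<\frac12$, by
\[
\chi(\beta)=\sum_k\chi_k(\beta')\Bigl(1+(t^{\mp1}+t^{\mp2}+\dots+t^{\mp|k|})(1+t^{\mp1}y^{\pm1})\Bigr).
\]
Given slopes with at most one even denominator, compute $\rho(\alpha_1,\dots,\alpha_n)\in\Z[t^{\pm1}]$ as follows.
\begin{enumerate}
\item Expand $\prod_i\chi(\beta_i)=\sum g_jy^j$ and $\prod_{\beta_i\neq1/2}\chi(\beta'_i)=\sum g'_ky^k$.
\item If some $\beta_i$ equals $\frac12$, put $\eta_0=\sum_kg'_kt^{-k}$. Otherwise put
\[
\nu_0=\sum_kg'_k,\qquad \eta_0=\sum_{0\leq i\leq k}g'_kt^{-i},\qquad \eta_{-1}=\sum_{0<i<-k}g'_kt^{i+2}.
\]
All $\nu_j$ and $\eta_j$ not defined in this way are zero.
\item Starting from $d_j=o_j=0$ for large $j$, solve
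\[
g_j=\nu_j+d_j+t^{-1}d_{j-1},\qquad \nu_j+d_j=\eta_j+o_j+t^{-2}o_{j-1}.
\]
\item Put $\rho=d_c+d_{c-1}+t^{-1}o_{c-1}$. If $c=0$, no $\beta_i$ equals $\frac12$, and some $\beta_i$ is nonzero, then add $\sum_{k\geq1}g'_k+\rho(\beta'_1,\dots,\beta'_n)$.
\end{enumerate}

\begin{theorem}\label{algorithm}
Suppose that at most one denominator is even. Put $\tau_0=\tau_1=1$ and $\tau_m(t)=1+t^2+t^3+\dots+t^m$ for $m\geq2$, and let
\[
P_+(t)=\sum_{j\geq c}g_j\,\tau_{j-c}(t^{-1})-t^{-1}\rho,\qquad
P_-(t)=\sum_{j\leq c}g_j\,\tau_{c-j}(t)-\rho .
\]
Up to an overall shift, the free group $\rKh(M(\alpha_1,\dots,\alpha_n);\Z)$ has the Poincar\'e polynomial $qP_+(tq^2)+q^{-1}P_-(tq^2)$.
\end{theorem}
\begin{proof}
Two models of $Q(\alpha)$ with weights in $\{\lfloor\alpha\rfloor,\lceil\alpha\rceil\}$ have the same graded rank, up to a shift of $h$. Indeed, this rank can be read from the Kauffman bracket, because the brackets of $\sigma^j$ and $\sigma^{j+1}$ are linearly independent. By Proposition \ref{twist}, the graded rank is $\chi(\alpha)$.

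By Proposition \ref{omega}, the polynomials $\nu_j$ and $\eta_j$ are the graded ranks of $N_j$ and $\mathcal H_j$. Hence $d_j$ and $o_j$ are the graded ranks of $(\im D)_j$ and $\Omega(\ker D)_{j+1}$. By \eqref{four} and \eqref{image}, $\rho$ is the graded rank of the image of $\mu_c$. In the recursive step the model may be changed, since the graded rank of $\mu_0$ is determined by that of the model and by the homology of the link. The formula now follows from Proposition \ref{window} and the description of degrees after it.
\end{proof}

\begin{example}
For the torus knot $T(3,4)=M(\frac13,\frac13,-\frac12)$ we have $c=1$. After multiplying everything by $t^5$, we get $\sum g_jy^j=(y+t+t^2)^2(y+t)$ and $\eta_0=t^3$. Then
\[
d_1=2t^2+2t^3,\qquad d_0=t^3+2t^4+t^5,\qquad o_0=2t^4+t^5,
\]
so $\rho=2t^2+5t^3+3t^4+t^5$. Hence $P_+=t^{-2}+1+t+t^3$ and $P_-=t^2$. This agrees, after a shift, with the known polynomial $q^6+t^2q^{10}+t^3q^{12}+t^4q^{12}+t^5q^{16}$.
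\end{example}

\begin{remark}
Let $\ell$ be the number of crossings in a diagram where each rational tangle is alternating. The recursion has depth $O(\ell)$, its exponents are $O(\ell)$, and its coefficients have $O(\ell)$ digits. So it runs in polynomial time, although the total rank can be exponential in $\ell$.
\end{remark}

\subsection{Unreduced homology}

\begin{lemma}\label{conep}
Suppose that all denominators are odd, and let $\C^\sharp$ be the cone of $p\colon\C\to\C$. The bigraded dimension of $H(\C^\sharp\otimes\F)$ is the same for all fields $\F$.
\end{lemma}
\begin{proof}
Call a graded dimension \emph{constant} if it does not depend on $\F$. Let $W$ be the string $w_0\xrightarrow{E}w_1$ of weight $0$, with $h(w_0)=0$. Then $\C^\sharp$ is the complex associated with $Y=W\otimes V$.

\emph{Reduction to a kernel.} This step applies to any tensor product $Y$ of strings. By the K\"unneth formula, $\theta$ and $E$ have free homology on $Y$, and the homology of the summand $\C^{\mathrm{rest}}$ has constant dimension. Cancelling the copies of $\tb$ in $\C^{\mathrm{ess}}$, as abelian groups, leaves
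\[
Y_{\geq c}\oplus\bigoplus_{i\geq1}(Yv^i\oplus Y_c\,p^i),\qquad d=v\theta+pE,
\]
where $E$ acts only on $Y_c$. So the lemma is equivalent to the constancy of the dimension of
\[
\Gamma_c(Y)=\{x\in Y_{\geq c}\otimes\F\mid\theta x=0,\ Ex_c=0\}.
\]

\emph{Removing $D$.} Under the operators $A$ and $D$ we have $Y=N^\sharp\oplus Y^{\mathrm{ac}}$, where $N^\sharp=W\otimes V'$ lies in weight $0$ of $Y$. The summand $Y^{\mathrm{ac}}$ is a sum of tensor products, each having a factor of rank two on which $D\neq0$ and $A=0$. Reversing this edge gives a map $\gamma$ on $Y^{\mathrm{ac}}$ with $\gamma D+D\gamma=1$ and $\gamma A+A\gamma=0$. Then
\[
\theta(1-\gamma A)=(1-\gamma A)D .
\]
The automorphism $1-\gamma A$ preserves $Y^{\mathrm{ac}}_{\geq c}$ and does not change the component of weight $c$. Hence $\Gamma_c(Y)$ is isomorphic to the direct sum of a space of constant dimension and
\[
\Gamma'=\{x\in Y_c\otimes\F\mid Dx=Ex=0,\ A[x]=0\}.
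\]

\emph{Induction.} The solutions of $Dx=Ex=0$ in $Y_c\otimes\F$ are the elements $w_0\otimes Eb+w_1\otimes b$ with $b\in Z_c\otimes\F$. Here we use that $N$ and $\mathcal H$ are free, so that the formation of $Z_c$ commutes with reduction to $\F$. These solutions form a space of constant dimension. If $c\neq0$ then $[x]=0$, and we are done.

If $c=0$, then by Lemma \ref{jets} the classes $[x]$ fill out the space
\[
\{z\in(W\otimes V')_{\geq0}\otimes\F\mid E'z_0=0\},
\]
which has constant dimension. The remaining condition is $\theta'z=0$. So the dimensions of $\Gamma'$ and $\Gamma_0(W\otimes V')$ differ by a constant. The latter is constant by induction on the sum of the denominators, applied to the slopes $\beta'_i$. In the base case $V=\Z$ the claim is clear.
\end{proof}

\begin{proof}[Proof of Part 3 of Theorem \ref{main}]
Sliding a dot past a crossing replaces $X$ with $H-X$ up to homotopy. Since $L$ is a knot, either $v$ or $p$ is therefore null-homotopic on $\C$. Inverting $v$ in $\C$ gives $(V[v^{\pm1}],v\theta)$, which is not acyclic because $V$ has odd rank. So $p\simeq0$, and $\C^\sharp$ is a sum of two shifted copies of $\C$. By Lemma \ref{conep}, the bigraded dimension of $H(\C\otimes\F)$ does not depend on $\F$.

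By Part 1, $\C$ is homotopy equivalent to $\rKh(L;\Z)\otimes\Z[H]$ with a differential divisible by $H$. As $\rKh(L;\Z)$ lies on two adjacent diagonals, this differential is $Hd_1+H^2d_2$. The map $d_1$ preserves each diagonal, and $d_2$ maps the lower diagonal to the upper one.

The part of $H(\C\otimes\F)$ on the upper diagonal is the kernel of $d_1\otimes\F$ there. So the rank of $d_1$ on the upper diagonal is the same over all fields. The mirror image of $L$ gives the same conclusion for the lower diagonal. Hence all nonzero elementary divisors of $d_1$ equal one.

The unreduced Khovanov complex is $\C\otimes_{\Z[H]}\Z^2$, where $H$ acts on $\Z^2$ by $\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$; see \cite{Nao} and \cite[Section 2]{ILM}. This is the cone of $2d_1$ on a free group, so its homology has only $\Z/2\Z$ torsion.
\end{proof}

\end{document}
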